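# A short resolvent proof of the fractional kinetic limit for cellular flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Iyer, Koralov, Novikov and Pajor-Gyulai proved that, on intermediate time scales, a diffusion in a cellular flow converges to a Brownian motion time-changed by the local time of an independent diffusion on a star graph. We give a short proof of the full theorem by studying one resolvent equation, using energy estimates and the maximum principle. No earlier result on averaging or on cellular flows is assumed. The proof also identifies the limiting covariance.

## 1. Introduction

### 1.1 The theorem

Let $H$ be a smooth $\mathbb Z^2$-periodic function on $\mathbb R^2$ with nondegenerate critical points, and let $v=\nabla^\perp H$. Assume that the separatrix $S=\{H=0\}$ is connected, and that the components of its complement, the *cells*, are bounded and contain no saddles. Then $S$ is a periodic graph whose vertices are saddles and whose *edges* are orbits of $v$. Each cell is filled by closed orbits around one extremum.

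Choose cells $U_1,\dots,U_M$, one from each translation class. Their union $\Omega$ is a fundamental domain, up to a null set. Put

$$q_j=\oint_{\partial U_j}|\nabla H|\,dl,\qquad q=\sum_jq_j,\qquad P_j(s)=\oint_{U_j\cap\{|H|=s\}}\frac{dl}{|\nabla H|},\qquad a_j=\lim_{s\downarrow0}\frac{2q_j|\log s|}{P_j(s)}.$$

The limit exists in $(0,\infty)$ by the Morse lemma.

Let $G$ be the star graph made of the rays $\{j\}\times[0,\infty)$, joined at a vertex $O$. We call $y$ the *height* of the point $(j,y)$. Let $Y$ be the diffusion on $G$ with generator $\frac{a_j}2\partial_y^2$ on the $j$-th ray and gluing condition $\sum_jq_jg_j'(0)=0$, where $g_j$ is the restriction of $g$ to that ray. Let $L$ be its local time at $O$, normalised as in [9], that is, as in (T1) below.

Fix $\alpha\in(0,1)$ and set

$$h=\varepsilon^{\alpha/2},\qquad \gamma=\varepsilon^{(1-\alpha)/4},\qquad T=\frac{\alpha|\log\varepsilon|}{\varepsilon^{1-\alpha}},\qquad\text{so that}\qquad \gamma^2=\frac{\sqrt\varepsilon}h,\quad T=\frac{2h^2|\log h|}{\varepsilon}.$$

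Let $X$ be the diffusion with generator $A_\varepsilon=\frac\varepsilon2\Delta+v\cdot\nabla$, and let $Z_t=X_{Tt}$. Define

$$\Gamma_\varepsilon(x)=\big(j,\,|H(x)|/h\big)\quad\text{for }x\in\overline U_j+\mathbb Z^2,\qquad \hat\Gamma_\varepsilon(x)=\big(\gamma x,\Gamma_\varepsilon(x)\big)\in\mathbb R^2\times G.$$

For $k\in\mathbb R^2$, let $\Phi_k^\varepsilon$ solve $A_\varepsilon\Phi_k^\varepsilon=0$ with $\Phi_k^\varepsilon-k\cdot x$ periodic. It exists and is unique up to a constant by the Fredholm alternative, since $\int_\Omega v=0$. The *effective diffusivity* is the symmetric matrix $D_\varepsilon$ with $k\cdot D_\varepsilon k=\varepsilon\int_\Omega|\nabla\Phi_k^\varepsilon|^2$.

**Theorem.** *The limit*

$$Q=\frac2q\,\lim_{\varepsilon\to0}\frac{D_\varepsilon}{\sqrt\varepsilon}\tag{1}$$

*exists and is positive definite. Suppose that the law of $\hat\Gamma_\varepsilon(Z_0)$ converges weakly to a probability measure $\hat\nu$ on $\mathbb R^2\times G$. Then $\hat\Gamma_\varepsilon(Z)$ converges in law in $C([0,\infty);\mathbb R^2\times G)$ to*

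$$\Xi_t=\big(W^Q_{L_t},\,Y_t\big).$$

*Here $(W^Q_0,Y_0)$ has law $\hat\nu$ and, given this initial point, $W^Q$ is a Brownian motion with covariance $Q$, independent of $Y$.*

### 1.2 Previous work and what is new

Apart from formula (1), this is the main theorem of Hairer, Iyer, Koralov, Novikov and Pajor-Gyulai [9, Theorem 3.4]. It followed variance bounds by Iyer and Novikov [14], and the analogous theorem on the time scale $1/\varepsilon$ by Hairer, Koralov and Pajor-Gyulai [10]. The existence of the limit in (1) is a theorem of Koralov [15]. The relation between $Q$ and this limit is obtained in [9, §2.2] by a matching argument on the time scale $1/\varepsilon$.

The only proof I know of is the one in [9, §§5–7 and Appendix A]. It has three parts:

1. A new averaging principle, which uses exit estimates from [15] and a uniform mixing theorem from [3].
2. A limit theorem for the displacement during one upcrossing. This uses the analysis in [15] of a Markov chain on the separatrix, and a central limit theorem for killed chains from [10].
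3. A tightness argument and a reconstruction of the path from its excursions.

**What is new here is the proof**, which needs none of these parts or their imported ingredients. We apply the resolvent of $Z$ to a single Fourier mode and look at the resulting function $u$ on two scales.

- On the scale $|H|\sim h$, the maximum principle turns energy bounds into *uniform* compactness (§3). Uniformity is what handles arbitrary initial laws and gives convergence of paths.
- On the scale $|H|\sim\sqrt\varepsilon$, the same energy bounds give weak compactness of $u/\gamma$ modulo constants. A Liouville lemma identifies the limit (§4).
- One test function couples the two scales and gives the condition at $O$ (§5).

The averaging principle [9, Theorem 3.2] follows by projecting onto $G$. Koralov's theorem for these flows is reproved along the way.

Several ideas are borrowed, although all are proved here in the form needed. Lemma 2 is Heinze's estimate [11]. The selection of good streamlines and transversals follows [6, 13]. The boundary layer equation is due to Childress [2] and was studied in [7, 15, 16]. Section 5 is an instance of Tartar's method of oscillating test functions. Analytic approaches to classical Freidlin–Wentzell averaging appear in [1, 12].

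### 1.3 General tools

Besides textbook facts, we use three general results.

**(T1) Itô's formula on a graph** [8]. If $g$ is continuous on $G$ and $C_b^2$ on each closed ray, then

$$g(Y_t)-\int_0^t\big(\tfrac a2g''\big)(Y_s)\,ds-\frac1q\sum_jq_jg_j'(0)\,L_t$$

is a martingale, where $a=a_j$ on the $j$-th ray.

**(T2) The Trotter–Kurtz theorem** [4, Theorems 1.6.1 and 4.2.11]. Let $Z^n$ be continuous Feller processes on $\mathbb R^2$, and let $\Xi$ be a continuous Feller process on a locally compact separable metric space $E$. Write $\mathcal R_n$ and $\mathcal R$ for their resolvents at parameter $1$. Let $\pi_n:\mathbb R^2\to E$ be continuous and proper. If

$$\sup\big|\mathcal R_n(F\circ\pi_n)-(\mathcal RF)\circ\pi_n\big|\to0\qquad\text{for all }F\in C_0(E),$$

and $\pi_n(Z^n_0)\Rightarrow\Xi_0$, then $\pi_n(Z^n)\Rightarrow\Xi$ in $C([0,\infty);E)$.

**(T3) The Lions–Magenes lemma** [5, §5.9.2, Theorem 3]. Let $I$ be a bounded interval. If $z\in L^2(0,\ell;H_0^1(I))$ and $z'\in L^2(0,\ell;H^{-1}(I))$, then $z\in C([0,\ell];L^2(I))$, and $\|z\|_{L^2(I)}^2$ is absolutely continuous with derivative $2\operatorname{Re}\langle z',z\rangle$.

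**Notation.** Throughout, $\varepsilon$ is small and $C,c>0$ do not depend on it. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\operatorname{osc}_Nu$ for the diameter of $u(N)$. Put $dm=dx/(2h|\log h|)$.

By the coarea formula, $\Omega\cap\{|H|\le s\}$ has area $O(s|\log s|)$ as $s\to0$. The same formula gives, for $\phi\in C_c([0,\infty))$,

$$\int_{U_j}\phi\Big(\frac{|H|}h\Big)\,dm\to\frac{q_j}{a_j}\int_0^\infty\phi,\qquad \frac1h\int_{U_j}\phi\Big(\frac{|H|}h\Big)|\nabla H|^2\,dx\to q_j\int_0^\infty\phi.\tag{2}$$

## 2. Reduction to one equation

Let $\mathcal T$ be the space of compactly supported functions on $G$ that are smooth on each ray and constant near $O$. Fix $f\in\mathcal T$ and $k\in\mathbb R^2$, and define

$$f_\varepsilon(x)=e^{i\gamma k\cdot x}f(\Gamma_\varepsilon(x)),\qquad u(x)=\mathbf E^x\int_0^\infty e^{-t}f_\varepsilon(Z_t)\,dt,\qquad \tilde u(x)=e^{-i\gamma k\cdot x}u(x).$$

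Then $u$ is smooth, $\tilde u$ is periodic, $|u|\le\sup|f|$, and

$$u-TA_\varepsilon u=f_\varepsilon.\tag{3}$$

In particular $|TA_\varepsilon u|\le C$. Also, $\tilde u=u+O(\gamma)$ on $\overline\Omega$.

The assertion about (1) is proved in Proposition 7. The rest of the theorem follows from the next statement, which is proved in §5.

**Proposition 1.** *Let $\kappa=\frac12k\cdot Qk$ and $g(y)=\mathbf E^y\int_0^\infty e^{-t-\kappa L_t}f(Y_t)\,dt$ for $y\in G$. Then $\sup_{\mathbb R^2}|\tilde u-g\circ\Gamma_\varepsilon|\to0$.*

**Proof of the convergence in the Theorem.** The process $\Xi$ is Markov, because $L$ is a continuous additive functional of $Y$ and $W^Q$ has stationary independent increments.

It is also Feller. To start it at $(x,(j,y))$, freeze $x$ and run $y+\sqrt{a_j}B$ until it hits $0$, where $B$ is a fixed Brownian motion. Then continue with the translate by $x$ of a fixed independent copy of $\Xi$ started at $(0,O)$. In this coupling $\Xi_t$ is continuous in probability in the starting point, and tends to infinity in probability with it.

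Conditioning on $Y$ shows that the resolvent of $\Xi$ maps $e^{ik\cdot x}f(y)$ to $e^{ik\cdot x}g(y)$. So Proposition 1 is the resolvent convergence in (T2), with $\pi_n=\hat\Gamma_{\varepsilon_n}$, for $F=e^{ik\cdot x}f(y)$. The error is at most $2\sup|f|$ for every $k$. Fourier inversion and dominated convergence therefore give the convergence for $F=F_0(x)f(y)$ with $F_0$ a Schwartz function. These products span a dense subspace of $C_0(\mathbb R^2\times G)$, and the resolvents are contractions. Hence (T2) applies. ∎

We need two energy bounds on $u$. Say that $\nabla w$ is *quasi-periodic* if $\nabla w(x+n)=\omega_n\nabla w(x)$ for $n\in\mathbb Z^2$, with constants $|\omega_n|=1$.

**Lemma 2.** *If $w$ is smooth and $\nabla w$ is quasi-periodic, then*

$$\|v\cdot\nabla w\|^2\le\|A_\varepsilon w\|^2+C\varepsilon\|\nabla w\|^2.$$

*Proof.* Multiply $v\cdot\nabla w=A_\varepsilon w-\frac\varepsilon2\Delta w$ by $v\cdot\nabla\bar w$ and integrate by parts on the torus. We have

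$$\operatorname{Re}\,\nabla w\cdot\nabla(v\cdot\nabla\bar w)=\tfrac12v\cdot\nabla|\nabla w|^2+O(|\nabla w|^2),$$

and the first term has integral zero. So $\|v\cdot\nabla w\|^2\le\|A_\varepsilon w\|\,\|v\cdot\nabla w\|+C\varepsilon\|\nabla w\|^2$. ∎

Multiplying (3) by $\bar u$ and integrating gives

$$\int_\Omega|u|^2\,dm+\frac h2\|\nabla u\|^2=\operatorname{Re}\int_\Omega f_\varepsilon\bar u\,dm.$$

Since $\int_\Omega|f_\varepsilon|^2dm\le C$ by (2), both terms on the left are bounded. Then (3) gives $\|A_\varepsilon u\|^2\le Ch|\log h|/T^2\le C\varepsilon/h$. With Lemma 2 we obtain

$$h\|\nabla u\|^2+\frac h\varepsilon\|v\cdot\nabla u\|^2\le C.\tag{4}$$

## 3. The scale $h$: uniform compactness

We start with a maximum principle for thin regions.

**Lemma 3.** *Fix $R$. Let $|s|\le Rh$ and $0<\delta\le1$, and let $N$ be a bounded open subset of $\{|H-s|<\delta h\}$. Then*

$$\operatorname{osc}_{\overline N}u\le\operatorname{osc}_{\partial N}u+C(\delta^2+\gamma^4).$$

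*Proof.* Let $\tau$ be the exit time of $Z$ from $N$. By Dynkin's formula and $|TA_\varepsilon u|\le C$, it suffices to show that $\mathbf E^x\tau\le C(\delta^2+\gamma^4)$.

Near a saddle $p\in S$, take Morse coordinates in which $H=\xi\xi'$. Then $v\cdot\nabla\xi=\mu\xi$, where $\mu=\nabla^\perp\xi'\cdot\nabla\xi\ne0$. After exchanging $\xi$ and $\xi'$ if necessary, $\mu\ge c$. Fix a constant $K\ge|\nabla\xi|^2/\mu$, and put $V_p=\log(K\varepsilon+\xi^2)$ and $r=\xi^2/(K\varepsilon)$. Then

$$A_\varepsilon V_p=\frac{2\mu r}{1+r}+\frac{|\nabla\xi|^2(1-r)}{K(1+r)^2}+O(\sqrt\varepsilon)\ \ge\ \frac{\mu r}{1+r}+\frac{|\nabla\xi|^2}{K(1+r)^2}-C\sqrt\varepsilon\ \ge\ c.$$

Also $|V_p|\le C|\log\varepsilon|$ and $|\nabla V_p|\le C\varepsilon^{-1/2}$.

Let $\chi_p$ be cutoffs with disjoint supports in these charts, equal to $1$ near $p$. Make all choices periodically, and set

$$V=\sum_p\chi_pV_p+K'\,\frac{|\log\varepsilon|}\varepsilon\,(H-s)^2.$$

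Applied to the sum, $A_\varepsilon$ gives at least $c$ on fixed neighbourhoods of the saddles, and at least $-C|\log\varepsilon|$ everywhere. Applied to the last term, it gives $K'|\log\varepsilon|\,(|\nabla H|^2+O(h))$ on $N$. Outside those neighbourhoods, $|\nabla H|\ge c$ on $N$. Hence $A_\varepsilon V\ge c/2$ on $N$ for a large fixed $K'$.

Finally, $|V|\le CT(\gamma^4+\delta^2)$ on $N$. Since $Z$ has generator $TA_\varepsilon$, Dynkin's formula gives the bound on $\mathbf E^x\tau$. ∎

**Lemma 4.** *Every sequence $\varepsilon\to0$ has a subsequence along which, for some bounded continuous function $g$ on $G$,*

$$\sup_{|H|\le Rh}|\tilde u-g\circ\Gamma_\varepsilon|\to0\qquad\text{for every }R.\tag{5}$$

*Proof.* Fix $R$. We find curves on which $u$ varies little, and apply Lemma 3 to the regions they enclose.

*Good orbits.* Let $\omega(y)$ be the sum over $j$ of the oscillations of $u$ on the closed orbits $U_j\cap\{|H|=hy\}$. By the coarea formula, Cauchy–Schwarz and (4),

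$$\int_0^{R+1}\omega(y)\,dy\le\frac1h\int_{\Omega\cap\{|H|\le(R+1)h\}}|v\cdot\nabla u|\,dx\le\frac Ch\,(h|\log h|)^{1/2}\Big(\frac\varepsilon h\Big)^{1/2}=C\gamma^2|\log h|^{1/2}.$$

Call a height $y$ *good* if $\omega(y)\le\gamma$. The heights in $(0,R+1)$ that are not good have measure at most $C\gamma|\log h|^{1/2}$, which tends to $0$.

*Good transversals.* Consider the gradient lines of $H$ through a fixed compact subarc of an edge, parametrised by $H\in[-s_0,s_0]$ with $s_0$ small and fixed. By (4) and Fubini, one of them satisfies $\int|du/dH|^2\,dH\le C/h$. On this *transversal*,

$$|u(x)-u(x')|\le C\big(|H(x)-H(x')|/h\big)^{1/2}.$$

Choose one transversal for each edge, periodically.

*Equicontinuity.* Fix $0<\delta\le1/3$. Let $x,x'\in\overline\Omega$ have images in $G$ at distance at most $\delta$, with heights $y\le y'\le R$. We claim that for small $\varepsilon$, uniformly in such points,

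$$|u(x)-u(x')|\le C(\sqrt\delta+\gamma).\tag{6}$$

If $y>\delta$, the two points lie in the same cell. Choose good heights in $(y-\delta,y)$ and in $(y',y'+\delta)$. The corresponding orbits bound an annulus containing $x$ and $x'$, and a transversal joins them. So the oscillation of $u$ on the boundary of the annulus is at most $C(\sqrt\delta+\gamma)$. Lemma 3 gives (6).

If $y\le\delta$, then $y'\le2\delta$. Choose a good height $y_*\in(2\delta,3\delta)$. The transversals cut $\{|H|<hy_*\}$ into bounded cross-shaped regions, one around each saddle. The boundary of a cross is connected, and consists of four arcs of good orbits and four pieces of transversals. By Lemma 3, $u$ oscillates by at most $C(\sqrt\delta+\gamma)$ on each closed cross. Since $S$ is connected, a chain of boundedly many adjacent crosses joins $x$ to $x'$. This proves (6).

The periodic function $\tilde u$ also satisfies (6). Thus its oscillation on the fibres of $\Gamma_\varepsilon$ tends to zero, and its values on these fibres are bounded and asymptotically equicontinuous, locally uniformly on $G$. The Arzelà–Ascoli argument gives (5). ∎

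## 4. The scale $\sqrt\varepsilon$: the boundary layer

### 4.1 Coordinates and test functions

Parametrise each edge $e$ in the direction of the flow by $\theta\in(0,\ell_e)$, where $d\theta=|\nabla H|\,dl$. Extend $\theta$ to be constant on gradient lines of $H$, and put $\eta=H/\sqrt\varepsilon$. To the edge we attach the strip $\Sigma_e=(0,\ell_e)\times\mathbb R$, with coordinates $(\theta,\eta)$.

A *box* is a compact rectangle in a strip. For small $\varepsilon$, the coordinates identify a given box with a subset of the plane. On it,

$$\begin{aligned}\sqrt\varepsilon\,\nabla w\cdot\nabla\psi\,dx&=\big(\beta\,w_\eta\psi_\eta+\varepsilon\beta^{-1}w_\theta\psi_\theta\big)\,d\theta\,d\eta,\\ \varepsilon^{-1/2}(v\cdot\nabla w)\,dx&=w_\theta\,d\theta\,d\eta.\end{aligned}\tag{7}$$

Here $\beta=|\nabla H|/|\nabla\theta|\to1$ uniformly on the box. Also $v\cdot\nabla w=|\nabla H||\nabla\theta|\,w_\theta$, and this factor is bounded above and below on the box.

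Each strip has two halves $\pm\eta\ge0$, one for each adjacent cell. Going around a cell $U$, glue the end of each of its half-strips to the beginning of the next, preserving $\eta$. The result is a half-infinite cylinder $\Sigma_U$. We call the gluing lines *seams*. Each seam corresponds to one of the four quadrants at a saddle. The strips, glued in this way, form a surface $\Sigma$ on which $\mathbb Z^2$ acts. Since $S$ is connected, any two strips are linked by a chain of seams.

A *test function* $\psi$ on $\Sigma$ is a function that is

- smooth on each strip, and independent of $\theta$ near both ends of the strip;
- continuous across the seams;
- constant on each $\Sigma_U\cap\{|\eta|\ge R\}$, for some $R$.

For small $\varepsilon$ it defines a locally Lipschitz function $\psi^\varepsilon$ on the plane. Along the middle part of each edge, use the coordinates. In each quadrant near a saddle, use the function of $\eta$ given by $\psi$ on the corresponding seam. In the rest of each cell, use the constant value.

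We use only compactly supported test functions and the function $\Theta_k$ defined below. Two examples matter.

*Seam functions.* These have the form $\chi(\theta)\zeta(\eta)$ on one cylinder and vanish elsewhere. Here $\chi$ is a narrow bump equal to $1$ near one seam, and $\zeta$ has compact support away from $\eta=0$.

*The position function.* Choose a point $z_U$ in each cell. For each edge choose a smooth map $p_e:[0,\ell_e]\to\mathbb R^2$, equal to the initial saddle of $e$ near $0$ and to its final saddle near $\ell_e$. Make these choices commute with translations. Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put

$$\Theta_k=k\cdot\big(\zeta(\eta)\,p_e(\theta)+(1-\zeta(\eta))\,z_U\big)\qquad\text{on }\Sigma_e\cap\Sigma_U.$$

Then $\Theta_k^\varepsilon(x+n)=\Theta_k^\varepsilon(x)+k\cdot n$. Moreover $\Theta_k^\varepsilon$ is uniformly bounded on $\Omega$, and $\nabla\Theta_k^\varepsilon$ vanishes outside $\{|H|\le\sqrt\varepsilon\}$.

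Define the bilinear expressions

$$b_\varepsilon(w,\psi)=\frac{\sqrt\varepsilon}2\nabla w\cdot\nabla\psi+\frac1{\sqrt\varepsilon}\,w\,v\cdot\nabla\psi,\qquad b(w,\psi)=\frac12w_\eta\psi_\eta+w\psi_\theta,$$

and put $B_\varepsilon=\int_\Omega b_\varepsilon\,dx$ and $B=\sum_j\int_{\Sigma_{U_j}}b\,d\theta\,d\eta$.

The field $v$ is divergence free and tangent to the cell boundaries, so $\int_Uv\cdot\nabla\psi=0$ for every cell $U$ and every Lipschitz $\psi$. Hence adding a constant to $w$ does not change $\int_Ub_\varepsilon(w,\psi)$. The same is true of $\int_{\Sigma_U}b(w,\psi)$. Integration by parts gives

$$B_\varepsilon(w,\psi)=-\frac1{\sqrt\varepsilon}\int_\Omega\psi\,A_\varepsilon w\,dx\qquad\text{if }\psi\nabla w\text{ is periodic}.\tag{8}$$

If instead $\psi$ has compact support, the same identity holds with both integrals taken over $\mathbb R^2$.

### 4.2 Uniqueness and compactness

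A *layer solution* is a function $w$ on $\Sigma$ such that $w\in H^1_{\rm loc}(\Sigma_e)$ and $w_\eta\in L^2(\Sigma_e)$ for every edge $e$, and $\int_\Sigma b(w,\psi)=0$ for every compactly supported test function $\psi$.

**Lemma 5.** *A layer solution $w$ is constant if $w_\eta=0$, or if $w$ is periodic.*

*Proof.* On each strip, $w_\theta=-\frac12w_{\eta\eta}$. Take $\zeta\in C_c^\infty(-1,1)$ with integral $1$. The mean $\int w\zeta\,d\eta$ has $\theta$-derivative $\frac12\int w_\eta\zeta'\,d\eta\in L^2(0,\ell_e)$, so it is bounded. Since $|w(\theta,\eta)-w(\theta,\eta')|^2\le|\eta-\eta'|\int|w_\eta|^2d\eta$, it follows that

$$\int_{\Sigma_e\cap\{|\eta|\le R\}}|w|^2\le CR^2\qquad(R\ge1).\tag{9}$$

Thus (T3) applies to $\zeta w$ for every real $\zeta\in C_c^\infty(\mathbb R)$. So $w$ has traces in $L^2_{\rm loc}(\mathbb R)$ at both ends of the strip, and for compactly supported test functions $\psi$,

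$$\Big[\int w\psi\,d\eta\Big]_{\theta=0}^{\ell_e}=\int_{\Sigma_e}b(w,\psi),\qquad \Big[\int\zeta^2|w|^2\,d\eta\Big]_{\theta=0}^{\ell_e}=\operatorname{Re}\int_{\Sigma_e}w_\eta\,(\zeta^2\bar w)_\eta.$$

Sum the first identity over the edges, with $\psi$ a seam function. This shows that the two traces on each seam agree. If $w_\eta=0$, then $w$ is constant on each strip by the equation, and hence constant on $\Sigma$.

If $w$ is periodic, sum the second identity over the edges modulo $\mathbb Z^2$. The left sides cancel, because the traces agree. Take $\zeta$ equal to $1$ on $[-R,R]$, supported in $[-2R,2R]$, with $|\zeta'|\le2/R$. With integrals over $\Sigma/\mathbb Z^2$, (9) gives

$$\int\zeta^2|w_\eta|^2\le2\int|\zeta\zeta'w\,w_\eta|\le C\Big(\int_{|\eta|\ge R}|w_\eta|^2\Big)^{1/2}.$$

The right side tends to $0$ as $R\to\infty$. So $w_\eta=0$. ∎

Call a family of smooth functions $w_\varepsilon$ on $\mathbb R^2$ *tame* if the gradients are quasi-periodic and

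$$\sqrt\varepsilon\,\|\nabla w_\varepsilon\|^2+\frac1{\sqrt\varepsilon}\|v\cdot\nabla w_\varepsilon\|^2\le C,\qquad |\log\varepsilon|\,\sup|A_\varepsilon w_\varepsilon|\to0.$$

**Lemma 6.** *Let $w_\varepsilon$ be tame. After a suitable constant is subtracted from each $w_\varepsilon$, the following hold for every cell $U$ and every test function $\psi$.*

*(a) The functions $w_\varepsilon$ are bounded in $H^1$ of every box, and $\int_U|b_\varepsilon(w_\varepsilon,\psi^\varepsilon)|\,dx\le C$.*

*(b) Every sequence $\varepsilon\to0$ has a subsequence along which $w_\varepsilon$ converges, weakly in $H^1$ of every box, to a layer solution $w$. Along this subsequence,*

$$\int_Ub_\varepsilon(w_\varepsilon,\psi^\varepsilon)\,dx\to\int_{\Sigma_U}b(w,\psi),\qquad \int_{\Sigma_U}|w_\eta|^2\le\liminf\sqrt\varepsilon\,\|\nabla w_\varepsilon\|^2.$$

*Proof. The saddles contribute nothing.* Let $R$ be as in the definition of $\psi$, and let $r>0$ be small. Remove the boxes $[r,\ell_e-r]\times[-R,R]$ from $U\cap\{|H|\le R\sqrt\varepsilon\}$, and call the remainder $N$. On $N$, the function $\psi^\varepsilon$ depends locally on $\eta$ alone, so $v\cdot\nabla\psi^\varepsilon=0$. The level curves of $H$ in $U$ near $S$ have bounded length, so the coarea formula gives

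$$\sqrt\varepsilon\int_N|\nabla\psi^\varepsilon|^2\le\frac C{\sqrt\varepsilon}\int_N|\nabla H|^2\le C\sup_N|\nabla H|.$$

By Cauchy–Schwarz and tameness,

$$\int_N|b_\varepsilon(w_\varepsilon,\psi^\varepsilon)|\,dx\le C\sup_N|\nabla H|^{1/2},\tag{10}$$

with $C$ independent of $r$. The right side tends to $0$ as $\varepsilon\to0$ and then $r\to0$, because $N$ shrinks to the saddles.

*One constant serves for all strips.* By (7) and Poincaré's inequality, there are constants $c_\varepsilon^e$ such that $w_\varepsilon-c_\varepsilon^e$ is bounded in $H^1$ of every box in $\Sigma_e$. If $\psi$ has compact support, then the support of $\psi^\varepsilon$ has area $O(\sqrt\varepsilon|\log\varepsilon|)$. The compactly supported form of (8) therefore gives

$$\int_{\mathbb R^2}b_\varepsilon(w_\varepsilon,\psi^\varepsilon)\,dx\to0.\tag{11}$$

Apply this to a seam function $\chi\zeta$ with $\int\zeta=1$, for a seam leading from $e$ to $e'$. The first term of $b_\varepsilon$ contributes $O(1)$, by (7) and (10). The second contributes

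$$\iint w_\varepsilon\,\chi'\zeta\,d\theta\,d\eta=c_\varepsilon^e-c_\varepsilon^{e'}+O(1).$$

So $c_\varepsilon^e-c_\varepsilon^{e'}$ is bounded. Following a chain of seams, the same holds for any two edges. Subtract $c_\varepsilon^{e_0}$ for one fixed edge $e_0$. Then (a) follows from (7) and (10).

*Passage to the limit.* A diagonal argument gives a weak limit $w$. On boxes, (7) allows us to pass to the limit in the integral of $b_\varepsilon$, and (10) controls the remainder. The bound on $w_\eta$ follows from (7) by weak lower semicontinuity, on exhausting the strips by boxes. Finally, (11) shows that $w$ is a layer solution. ∎

### 4.3 The matrix $Q$

**Proposition 7.** *For each $k\in\mathbb R^2$ there is a layer solution $\Psi_k$, unique up to a constant, with $\Psi_k(\cdot+n)=\Psi_k+k\cdot n$ for all $n\in\mathbb Z^2$. The limit (1) exists, is positive definite, and satisfies*

$$B(\Psi_k,\Theta_k)=\frac q4\,k\cdot Qk.\tag{12}$$

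*Proof.* Uniqueness follows from Lemma 5, and the case $k=0$ is trivial. For $k\ne0$, write $\Phi=\Phi_k^\varepsilon$ and

$$E_\varepsilon=\sqrt\varepsilon\,\|\nabla\Phi\|^2=\frac{k\cdot D_\varepsilon k}{\sqrt\varepsilon}>0.$$

Apply (8) with the periodic function $\psi=\Phi-\Theta_k^\varepsilon$. Since $\int_\Omega\Phi\,v\cdot\nabla\Phi=0$, we get

$$\tfrac12E_\varepsilon=B_\varepsilon(\Phi,\Phi)=B_\varepsilon(\Phi,\Theta_k^\varepsilon).\tag{13}$$

By Lemma 2, the family $\Phi/\sqrt{E_\varepsilon}$ is tame. So (13) and Lemma 6(a) give $E_\varepsilon\le C\sqrt{E_\varepsilon}$. Hence $E_\varepsilon$ is bounded, and $\Phi$ itself is tame.

Every limit of $\Phi$ given by Lemma 6(b) is a layer solution with increments $k\cdot n$. This proves that $\Psi_k$ exists. By uniqueness and (13), $E_\varepsilon\to2B(\Psi_k,\Theta_k)$ along the whole family. Polarisation gives the existence of the limit (1), and (12) follows.

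If $E_\varepsilon\to0$, then $\partial_\eta\Psi_k=0$ by Lemma 6(b). Then $\Psi_k$ is constant by Lemma 5, which contradicts $k\ne0$. So $Q$ is positive definite. ∎

## 5. Matching the two scales: proof of Proposition 1

Take any sequence $\varepsilon\to0$, and pass to a subsequence along which (5) holds for some bounded continuous $g$. It suffices to show that $g$ is the function in Proposition 1, and that the convergence is uniform on $\mathbb R^2$.

**Step 1: the boundary layer of $u$.** The family $u/\gamma$ is tame. Indeed, since $\gamma^2=\sqrt\varepsilon/h$, the required energy bound is exactly (4). Moreover $|A_\varepsilon u|/\gamma\le C/(\gamma T)\le C\gamma^3$.

By Lemma 6, along a further subsequence and for suitable constants $c_\varepsilon$, the functions $w_\varepsilon=u/\gamma-c_\varepsilon$ converge to a layer solution $w$. On each box the height $|H|/h=\gamma^2|\eta|$ tends to $0$. So (5) gives, uniformly on the box,

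$$w_\varepsilon(x+n)-w_\varepsilon(x)=\frac{e^{i\gamma k\cdot n}-1}\gamma\,u(x)\to i\,(k\cdot n)\,g(O).$$

Thus $w-ig(O)\Psi_k$ is periodic, and hence constant by Lemma 5. By (12),

$$B_\varepsilon(w_\varepsilon,\Theta_k^\varepsilon)\to i\,g(O)\,\frac{q\kappa}2.\tag{14}$$

**Step 2: the equation for $g$.** Let $\phi\in\mathcal T$, and put

$$\phi_\varepsilon=\phi\circ\Gamma_\varepsilon,\qquad \psi=e^{-i\gamma\Theta_k^\varepsilon}\,\phi_\varepsilon.$$

Then $\psi\nabla u$ is periodic, so (8) and (3) give

$$\gamma^{-2}B_\varepsilon(u,\psi)=\int_\Omega\psi\,(f_\varepsilon-u)\,dm.$$

On the left we may replace $u$ by $\gamma w_\varepsilon$, since they differ by a constant. We have $v\cdot\nabla\phi_\varepsilon=0$, and $\phi_\varepsilon=\phi(O)$ on the support of $\nabla\Theta_k^\varepsilon$. The identity therefore reads

$$\frac h2\int_\Omega e^{-i\gamma\Theta_k^\varepsilon}\,\nabla u\cdot\nabla\phi_\varepsilon\,dx\;-\;i\phi(O)\int_\Omega e^{-i\gamma\Theta_k^\varepsilon}\,b_\varepsilon(w_\varepsilon,\Theta_k^\varepsilon)\,dx\;=\;\int_\Omega\psi\,(f_\varepsilon-u)\,dm.$$

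The exponential factor is $1+O(\gamma)$ on $\Omega$. We take the limit of each term.

- In the first term, the exponential is constant on the support of $\nabla\phi_\varepsilon$ in each $U_j$, and this support is compact in $U_j$. Integrate by parts and use
$$h\Delta\phi_\varepsilon=h^{-1}\phi_j''(|H|/h)\,|\nabla H|^2\pm\phi_j'(|H|/h)\,\Delta H.$$
The last summand contributes $O(h|\log h|)$. By (2) and (5), the limit is $-\frac12\sum_jq_j\int_0^\infty g_j\phi_j''$.
- By Lemma 6(a) and (14), the second term, including its sign, tends to $\frac{q\kappa}2g(O)\phi(O)$.
- By (2) and (5), the right side tends to $\sum_j\frac{q_j}{a_j}\int_0^\infty(f_j-g_j)\phi_j$.

Hence, for all $\phi\in\mathcal T$,

$$\sum_jq_j\int_0^\infty\Big(\frac{g_j-f_j}{a_j}\,\phi_j-\frac12g_j\phi_j''\Big)dy+\frac{q\kappa}2\,g(O)\phi(O)=0.\tag{15}$$

Taking $\phi$ supported inside one ray gives $g_j-\frac{a_j}2g_j''=f_j$. Since $g_j$ is bounded and continuous, it is $C^2$ up to $0$, and it decays exponentially together with its derivatives. Taking $\phi(O)=1$ and integrating by parts in (15) then gives

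$$\frac1q\sum_jq_jg_j'(0)=\kappa\,g(O).$$

By (T1), and because $L$ grows only when $Y=O$, the bounded process

$$e^{-t-\kappa L_t}g(Y_t)+\int_0^te^{-s-\kappa L_s}f(Y_s)\,ds$$

is a martingale. Taking expectations and letting $t\to\infty$ shows that $g$ is the function in Proposition 1.

**Step 3: large heights.** Given $\delta>0$, choose $R$ so that $f=0$ and $|g|\le\delta$ at heights at least $R$. For $|H(x)|\ge Rh$, let $\tau$ be the hitting time of $\{|H|=Rh\}$. The strong Markov property gives $u(x)=\mathbf E^x[e^{-\tau}u(Z_\tau)]$. So (5) yields $|u(x)|\le\delta+o(1)$, uniformly in such $x$. Combining this with (5),

$$\limsup\ \sup_{\mathbb R^2}|\tilde u-g\circ\Gamma_\varepsilon|\le2\delta.$$

Since $\delta$ and the original sequence were arbitrary, Proposition 1 follows. This completes the proof of the Theorem. ∎
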